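# Efficient Inference for Matrix-Variate Factor Models with Arbitrary Separable Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies the matrix-variate factor model when the noise is Gaussian and its covariance is a Kronecker product of three unknown matrices, for rows, columns and time. Nothing is assumed about these matrices beyond positive definiteness. The noise may have unit roots or pervasive components, and it may be far larger than the signal. From one series of $T$ matrices of size $p\times q$, we show that maximum likelihood estimates the loadings and factors as accurately, to first order, as an oracle that knows the noise covariance. We obtain limiting distributions and feasible confidence sets for loadings, factors and signal entries, for weak as well as pervasive factors. The dimensions need only satisfy $p=o(qT)$, $q=o(pT)$ and $T=o(pq)$. This condition is necessary for any estimator to match the oracle, and no vector panel satisfies it. The estimator and the numbers of factors can be computed in polynomial time down to the signal level needed by known algorithms for independent noise.

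## 1 Introduction

Many data sets record a table at each date, such as indicators by country or returns by portfolio characteristics. The standard low-rank model for such data is

$$
\mathbf Y_t=\mathbf R\mathbf F_t\mathbf C^\top+\mathbf E_t,\qquad 1\le t\le T, \tag{1.1}
$$

where $\mathbf Y_t$ is $p\times q$ and the factor $\mathbf F_t$ is $r_1\times r_2$. The inferential theory of Chen and Fan (2023) separates factors from noise by size: the factors are pervasive and the noise is weakly dependent. Their $\alpha$-PCA weights the sample mean against the sample covariance, and $\alpha$ is chosen to reduce the asymptotic variance.

Two questions follow. Can the factors be inferred when the noise is as strong and persistent as they are? What precision is attainable when the dependence in the noise is unknown? We answer both for Gaussian noise with

$$
\operatorname{Cov}(e_{t,ij},e_{t',i'j'})=(\Sigma_1)_{ii'}(\Sigma_2)_{jj'}(\Sigma_3)_{tt'}, \tag{1.2}
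$$

where $\Sigma_1,\Sigma_2,\Sigma_3$ are **arbitrary unknown positive definite matrices**.

Principal components cannot work in this class. Take $\Sigma_1=I+\theta ww^\top$ with $w$ a unit vector orthogonal to $\mathbf R$. As $\theta$ grows, the leading eigenvector used by $\alpha$-PCA tends to $w$, for every $\alpha$. Persistent noise likewise creates spurious factors (Onatski and Wang, 2021). Estimating the covariance from residuals is circular, because there is no consistent preliminary fit. We therefore study the global maximizer of the joint likelihood of signal and covariance.

The paper makes three contributions.

First, the unknown covariance costs nothing to first order. Maximum likelihood is asymptotically equivalent to generalized least squares with known covariance and known regressors. This holds for each linear contrast of the loadings or factors, and it gives feasible efficient inference. We need no pervasiveness, sparsity, stationarity or bound on condition numbers.

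Second, we determine exactly when this is possible. The necessary and sufficient condition is

$$
p=o(qT),\qquad q=o(pT),\qquad T=o(pq). \tag{1.3}
$$

If instead $T/(pq)\to\gamma\in(0,1)$, every estimator loses a factor of at least $1/(1-\gamma)$ in the worst case. If $T>pq$, even an arbitrarily strong factor cannot be reliably detected. Condition (1.3) always fails when $q=1$. Thus the matrix structure permits inference that is impossible in a vector panel.

Third, we give a polynomial-time algorithm that converges to the global maximizer of this nonconvex likelihood. It needs no starting value and selects the numbers of factors.

### 1.1 More related work

Model (1.1) was studied by Wang, Liu and Chen (2019) for serially uncorrelated noise. Yu et al. (2022) improved the rates and limit theory of $\alpha$-PCA by projection, for pervasive factors and weakly dependent noise. The closest work is He et al. (2024), who use generalized least squares under separable row and column covariance. They assume pervasive factors, mixing over time, and well-conditioned covariances that are known or sparse. Allen, Grosenick and Taylor (2014) study a generalized least squares decomposition with given weights.

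For low-rank tensors with independent noise entries, Zhang and Xia (2018) identify the statistical and computational signal thresholds. Xia, Zhang and Zhou (2022) and Agterberg and Zhang (2024) develop inference.

For a tensor with **zero mean**, Franks et al. (2026) analyze the Kronecker covariance likelihood through geodesic convexity, an idea due to Wiesel (2012). He and Cheng (2026) lower their sample threshold to the optimal order, which corresponds to (1.3). Lemma 3 below is a version of that result, and we claim no novelty for it. The new difficulty is an unknown low-rank mean of any size, which can distort the fitted covariance and be absorbed by it.

The algorithm borrows the flip-flop update (Dutilleul, 1999), semidefinite relaxations of the tensor norm (Hopkins, Shi and Steurer, 2015; Barak and Moitra, 2016), and the Gauss–Newton step of Luo and Zhang (2023).

### 1.2 Notation and organization

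Write $(d_1,d_2,d_3)=(p,q,T)$ and

$$
D=d_1d_2d_3,\qquad d=\max_jd_j,\qquad n_j=D/d_j,\qquad \epsilon=d/\sqrt D .
$$

Condition (1.3) says that $\epsilon\to0$. Throughout, $\{j,k,l\}=\{1,2,3\}$.

The mode-$j$ unfolding of a tensor $X$ is $X_{(j)}$, and $\mathrm{fold}_j$ inverts the unfolding. A tensor has rank at most $m$ if every unfolding does. For $A=A_1\otimes A_2\otimes A_3$, we write $A_{-j}$ for the product of the other two factors, so that $(AX)_{(j)}=A_jX_{(j)}A_{-j}^\top$. We put $\|X\|_P^2=\langle X,PX\rangle$. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. For a tensor, $\|X\|$ is the largest inner product with a unit rank-one tensor. Constants $c,C$ depend only on the ranks and on constants in the hypotheses.

Section 2 defines the estimator. Section 3 gives its properties, and Section 4 gives feasible inference. Section 5 concludes. Lemmas and proofs are in Appendices A and B.

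## 2 Estimation

### 2.1 Model identification

Stack the observations as $Y=S+E\in\mathbb R^{d_1\times d_2\times d_3}$, and put $\Sigma=\Sigma_1\otimes\Sigma_2\otimes\Sigma_3$. Let $r_j=\operatorname{rank}S_{(j)}$, and write $S_{(j)}=\Lambda_jB_j$, where $\Lambda_j$ has $r_j$ columns.

We take $\Lambda_1=\mathbf R$ and $\Lambda_2=\mathbf C$. The rows of $\Lambda_3$ are $\operatorname{vec}(\mathbf F_t)^\top$, with redundant factor series removed. Loadings and factors can then be treated together. Each $\Lambda_j$ is identified up to an invertible $r_j\times r_j$ matrix.

The benchmark is an oracle that knows $\Sigma$ and $B_j$. It faces a Gaussian linear regression, whose minimum variance unbiased estimator is

$$
\Lambda_j^o=Y_{(j)}\Sigma_{-j}^{-1}B_j^\top J_j^{-1},\qquad J_j=B_j\Sigma_{-j}^{-1}B_j^\top .
$$

For example, $J_1=\sum_{t,t'}(\Sigma_3^{-1})_{tt'}\mathbf F_t\mathbf C^\top\Sigma_2^{-1}\mathbf C\mathbf F_{t'}^\top$.

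### 2.2 Estimation based on the joint likelihood

For positive definite $P=P_1\otimes P_2\otimes P_3$, define

$$
f(W,P)=\|W\|_P^2-\log\det P .
$$

The estimator $(\hat S,\hat\Sigma^{-1})$ minimizes $f(Y-L,P)$ over all such $P$ and all $L$ with $\operatorname{rank}L_{(j)}\le r_j$. It is equivariant under invertible linear maps of each mode. Factor it as $\hat S_{(j)}=\hat\Lambda_j\hat B_j$.

**Remark 1 (Relation to $\alpha$-PCA).** The row statistic of $\alpha$-PCA is proportional to $\sum_{t,t'}w_{tt'}\mathbf Y_t\mathbf Y_{t'}^\top$, with $w=I+\alpha\mathbf 1\mathbf 1^\top/T$. The likelihood replaces this one-parameter weight by $\hat\Sigma_3^{-1}$, which uses all lags. It also weights the rows and columns.

### 2.3 Computation

Label the modes so that $d_1\le d_2\le d_3$, and let $\bar r$ be a known bound on the ranks. The algorithm uses three operations.

*Covariance update.* Put $\Phi_j^W(P)=W_{(j)}P_{-j}W_{(j)}^\top/n_j$. Updating mode $j$ means replacing $P_j$ by $\Phi_j^{Y-L}(P)^{-1}$. This minimizes $f$ over $P_j$.

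*Denoising.* Let $\mathcal H$ denote the truncated higher-order SVD. On matrices acting on $\mathbb R^{d_1}\otimes\mathbb R^{d_2}$, define the partial transpose by $(A\otimes B)^{\rm pt}=A\otimes B^\top$. Put

$$
N(X)^2=\max\{\operatorname{tr}(X_{(3)}GX_{(3)}^\top):\ G\succeq0,\ G^{\rm pt}=G,\ \operatorname{tr}G\le1\}.
$$

This is a norm, and both it and its dual $N^*$ have semidefinite representations of polynomial size. Set $X=P^{1/2}Y$ and $M=P^{1/2}L$. Repeat the following $\lceil\log_2D\rceil$ times. Solve

$$
\hat\Delta\in\arg\min\{N^*(\Delta):\ N(X-M-\Delta)\le N(X-M)/(800\bar r)\}, \tag{2.1}
$$

and replace $M$ by $\mathcal H_{\bar r}(M+\hat\Delta)$ if this lowers $\|X-M\|_F$. Return $L=P^{-1/2}M$. A relative error of 10% in the objective and constraint of (2.1) is allowed.

*Gauss–Newton step.* Let $\mathcal P_L$ be the orthogonal projection onto the tangent space $\mathcal T_L$ of the fixed-rank tensors at $L$. With $A=P^{1/2}$, replace $L$ by $\mathcal G(L,P)=A^{-1}\mathcal H_{\mathbf r}(\mathcal P_{AL}AY)$.

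The algorithm starts from $L=0$ and $P=I$.

1. Make one covariance update. While some $j$ has $\|P_j^{1/2}\Phi_j^Y(P)P_j^{1/2}-I\|>1/D$, update that mode.
2. Repeat $d$ times: for $j=1,2,3$, denoise and then update mode $j$. Denoise once more. Project the rows of $X_{(j)}$ onto the row space of $M_{(j)}$, and let $\hat r_j$ count the singular values above $D^{1/4}$. Truncate $M$ to these ranks, and set $L=P^{-1/2}M$.
3. Run cycles, each consisting of a Gauss–Newton step and the three covariance updates.

## 3 Theoretical Properties

Limits are taken along arbitrary sequences of parameters satisfying the stated assumptions.

**Assumption 1 (Model).** The signal is nonrandom with fixed ranks $r_j\ge1$. The noise is centered Gaussian with covariance (1.2).

**Assumption 2 (Dimensions).** $\epsilon\to0$.

**Assumption 3 (Factor strength).** $\lambda^2/d\to\infty$, where $\lambda$ is the smallest nonzero singular value of the unfoldings of $\Sigma^{-1/2}S$.

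Random factors and random $\Sigma_j$ are covered by conditioning, provided the noise is Gaussian given them. This includes heavy-tailed scale mixtures and exogenous stochastic volatility.

Pervasive factors with well-conditioned noise have $\lambda^2\asymp pqT$, whereas Assumption 3 asks only for $\lambda^2\gg\max(p,q,T)$. For a single factor, Assumption 3 is necessary even for the oracles $\Lambda_j^o$ to be consistent in the whitened norm.

**Theorem 1.** Under Assumptions 1 and 2, with probability tending to one, the estimator exists and every version of it satisfies

$$
\|\hat S-S\|_{\Sigma^{-1}}\le C\sqrt d,\qquad \|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I\|\le C\epsilon .
$$

To state the limit theory, define

$$
\Lambda_j^-=(\Lambda_j^\top\Sigma_j^{-1}\Lambda_j)^{-1}\Lambda_j^\top\Sigma_j^{-1},\qquad H_j=\Lambda_j^-\hat\Lambda_j,\qquad \Theta_j=\hat\Lambda_jH_j^{-1}-\Lambda_j .
$$

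Thus $H_j$ is the usual rotation matrix, and $\Theta_j$ is the error after alignment. For a nonzero deterministic vector $a_j$, define its noise variance and leverage by

$$
v_j=a_j^\top\Sigma_ja_j,\qquad \ell_j^2=a_j^\top\Lambda_j(\Lambda_j^\top\Sigma_j^{-1}\Lambda_j)^{-1}\Lambda_j^\top a_j/v_j .
$$

Put $\delta=\epsilon+\sqrt d/\lambda$.

**Theorem 2.** Under Assumptions 1–3, with probability tending to one, $(\hat S,\hat\Sigma)$ is unique and each $H_j$ is invertible. Moreover, the following hold for every mode $j$.

(i) For every $a_j$ with $\ell_j<1$,

$$
\frac{a_j^\top\Theta_jJ_j^{1/2}}{\sqrt{v_j(1-\ell_j^2)}}
=\frac{a_j^\top(I-\Lambda_j\Lambda_j^-)(\Lambda_j^o-\Lambda_j)J_j^{1/2}}{\sqrt{v_j(1-\ell_j^2)}}+O_p(\delta).
$$

The first term on the right is exactly $\mathcal N(0,I_{r_j})$.

(ii) In probability,

$$
\frac{\|\Sigma_j^{-1/2}\Theta_jJ_j^{1/2}\|_F^2}{r_jd_j}\to1,\qquad \frac{\|\hat S-S\|_{\Sigma^{-1}}^2}{\sum_kr_kd_k}\to1 .
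$$

**Remark 2.** The projection $I-\Lambda_j\Lambda_j^-$ removes only the unidentified rotation. Coordinate vectors $a_j$ give the efficient limits of the rows of $\hat{\mathbf R}$ and $\hat{\mathbf C}$, and of the factor at each date. For pervasive factors and well-conditioned noise, the rates are $\sqrt{qT}$, $\sqrt{pT}$ and $\sqrt{pq}$. The theorem covers $p=q=T$, which the condition $\sqrt{qT}/p\to0$ of Chen and Fan (2023) excludes. It also covers $p=q$ with $T$ diverging arbitrarily slowly.

For the signal, let $a=a_1\otimes a_2\otimes a_3$ and

$$
g_j=\frac{a_{-j}^\top B_j^\top J_j^{-1}B_ja_{-j}}{v_kv_l},\qquad
\omega^2=\ell_1^2\ell_2^2\ell_3^2+\sum_j(1-\ell_j^2)g_j .
$$

Then $v_1v_2v_3\omega^2$ is the Cramér–Rao bound for $\langle S,a\rangle$ when $\Sigma$ is known.

**Theorem 3.** Suppose that Assumptions 1–3 hold and that

$$
\varrho:=\delta\Big(\sqrt d\,\ell_1\ell_2\ell_3+\sum_{j<k}\ell_j\ell_k\Big)+\lambda^{-1}\sum_j\ell_j+\lambda^{-2}=o(\omega). \tag{3.1}
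$$

Then $\langle\hat S-S,a\rangle/(\omega\sqrt{v_1v_2v_3})\Rightarrow\mathcal N(0,1)$. Condition (3.1) holds whenever $\ell_j^2=O(1/d_j)$ for all $j$ and $\omega^2\ge cd/D$.

We next show that Assumption 2 cannot be weakened.

**Theorem 4.** Let all ranks equal one. For two distinct modes $j,l$, suppose that $d_j\to\infty$ and $d_l^2/D\to\gamma\in(0,\infty]$. Fix any sequence $\lambda_0$ with $\lambda_0^2/d_j\to\infty$. Consider all models with $\lambda\in[\lambda_0,2\lambda_0]$, with $\Sigma_l$ arbitrary and the other two covariances equal to the identity. For every estimator $\hat u$ and every finite $t<1/(1-\gamma)_+$,

$$
\inf\mathbb P\{\lambda^2\sin^2\angle(\hat u,\Lambda_j)\le t\,d_j\}\to0,
$$

where the infimum is over these models. If $d_l^2>D$, every test of $S=0$ against these models has worst-case error probabilities that sum to at least one.

**Remark 3.** Under Assumptions 1–3, Theorem 2(ii) gives $\lambda^2\sin^2\angle(\hat\Lambda_j,\Lambda_j)/d_j\to1$ in these models, as for the oracle. If Assumption 2 fails, Theorem 4 applies along a subsequence, with $l$ the longest mode. Hence, as $p,q,T\to\infty$, **oracle efficiency in all modes is attainable over the class (1.2) if and only if (1.3) holds**.

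**Theorem 5.** Suppose that Assumptions 1 and 2 hold, that $\lambda^2/\sqrt D\to\infty$, and that $\epsilon\log\|S\|_{\Sigma^{-1}}=O(1)$. With probability tending to one, the following hold.

(i) Steps 1 and 2 use a number of updates polynomial in $D$ and in the logarithm of the condition number of $\Sigma$.

(ii) $\hat r_j=r_j$ for all $j$.

(iii) After $i\ge1$ cycles of Step 3,

$$
\|L-\hat S\|_{\Sigma^{-1}}\le2^{-i}D^{1/4},\qquad \|\hat\Sigma^{1/2}P\hat\Sigma^{1/2}-I\|\le2^{-i}.
$$

**Remark 4.** For comparable dimensions, $\lambda^2\asymp\sqrt D$ is the computational threshold for independent noise, under a hypergraphic planted clique conjecture (Zhang and Xia, 2018). The upper bound on the signal is used only in Theorem 5. It holds if the signal is polynomial in $D$ and $\epsilon=O(1/\log D)$.

## 4 Estimating Covariance Matrices

Define $\hat J_j,\hat v_j,\hat\ell_j,\hat g_j$ and $\hat\omega$ by substituting $\hat\Lambda_j,\hat B_j,\hat\Sigma_j$ in the formulas above. The statistics below do not depend on how the scale of $\hat\Sigma$ is divided among its factors. No bandwidth or threshold is needed.

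**Theorem 6.** Suppose that Assumptions 1–3 hold and that the leverages involved are bounded away from one. With $w=a_j^\top(\hat\Lambda_j-\Lambda_jH_j)$,

$$
\frac{w\hat J_jw^\top}{\hat v_j(1-\hat\ell_j^2)}\Rightarrow\chi^2_{r_j}.
$$

Under (3.1), also $\langle\hat S-S,a\rangle/(\hat\omega\sqrt{\hat v_1\hat v_2\hat v_3})\Rightarrow\mathcal N(0,1)$.

Under the hypothesis $a_j^\top\Lambda_j=0$, the rotation drops out. This gives tests that a unit has zero loadings, or that two units have equal loadings.

## 5 Conclusion

In a matrix time series, separability of the noise can replace both pervasiveness and weak dependence. Condition (1.3) marks exactly when the resulting inference can be as precise as with known covariance.

The results require conditionally Gaussian noise, exact separability and fixed ranks. This class neither contains nor is contained in the usual weak-dependence class. Theorem 4 concerns unrestricted covariance, so it does not rule out efficient inference from longer series with structured serial dependence. The algorithm establishes polynomial complexity, and we have not studied its numerical performance.

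## Appendix A. Technical Lemmas

By equivariance, we take $\Sigma=I$ and write $Y=S+Z$, with $Z$ standard Gaussian. Order the modes so that $d_1\le d_2\le d_3=d$. Put $n=n_3$, $m=2\bar r$ and $\eta=\epsilon^{1/3}$. All statements are for sufficiently small $\epsilon$. We often use

$$
d=\epsilon^2n,\qquad\sqrt D=\epsilon n,\qquad d_j\ge\epsilon^{-2},\qquad n_jn_k=Dd_l .
$$

A tensor $X$ of rank at most $b$ is a sum of at most $b^2$ orthogonal rank-one tensors. Hence

$$
|\langle W,X\rangle|\le b\|W\|\,\|X\|_F. \tag{A.1}
$$

If $X'$ obeys the truncation ranks, then

$$
\|\mathcal H(X)-X'\|_F\le3\|X-X'\|_F. \tag{A.2}
$$

This follows from $\|\mathcal H(X)-X\|_F\le\sqrt3\|X-X'\|_F$ (De Lathauwer, De Moor and Vandewalle, 2000). Restricting or transforming $G$ in the definition of $N$ gives

$$
\|X\|\le N(X)\le\|X\|_F,\qquad N(AX)\le\|A\|N(X) \tag{A.3}
$$

for Kronecker products $A$. We also use the Hanson–Wright inequality: for standard Gaussian $z$, we have $|z^\top Kz-\operatorname{tr}K|\le C(\sqrt u\|K\|_F+u\|K\|)$ with probability at least $1-2e^{-u}$.

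Call a set *invariant* if orthogonal maps of each mode preserve it.

**Lemma 1.** There is an invariant set $\Omega_0$, with probability tending to one, on which:

(a) $\|\Phi_j^Z(I)-I\|\le C\epsilon$ and $\|Z\|\le C\sqrt d$.

(b) For all $K=K_1\otimes K_2\otimes K_3$ with symmetric factors, and every ordering of the modes,

$$
|\langle Z,KZ\rangle-\operatorname{tr}K|\le C\eta\sqrt{n_jn_k}\,\|K_j\|_F\|K_k\|_F\|K_l\| .
$$

(c) $N(Z)\le CD^{1/4}$.

*Proof.* All three properties are invariant. Part (a) follows from standard nets of spheres.

For (b), take nets of the three spectral unit balls, of total size $e^{Cd^2}$. Hanson–Wright gives

$$
\sup_{\|K_1\|,\|K_2\|,\|K_3\|\le1}|\langle Z,KZ\rangle-\operatorname{tr}K|\le C(d\sqrt D+d^2)\le C\epsilon D. \tag{A.4}
$$

Let $Z_t$, $t\le d_l$, be the mode-$l$ slices. We need the following bound, due to Pisier (2012):

$$
\mathbb E\Big\|\sum_t(Z_t\otimes Z_t-\mathbb EZ_t\otimes Z_t)\Big\|\le Cd\sqrt{d_l}=C\epsilon\sqrt{n_jn_k}. \tag{A.5}
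$$

To verify it, subtract an independent copy and rotate the two copies by $\pi/4$. The left side is then at most $2\mathbb E\|M\|$, where $M=\sum_tZ_t\otimes Z_t'$ and $Z'$ is independent of $Z$. We have

$$
\mathbb E\operatorname{tr}(MM^\top)^d=\sum_{t_1,\dots,t_{2d}}\big(\mathbb E\operatorname{tr}Z_{t_1}Z_{t_2}^\top\cdots Z_{t_{2d}}^\top\big)^2 .
$$

By Wick's formula, each expectation is a sum of nonnegative weights over the pairings compatible with the indices. The total weight of all pairings is $w=\mathbb E\operatorname{tr}(Z_1Z_1^\top)^d\le d(Cd)^d$. Each pairing is compatible with $d_l^d$ index sequences. The sum is therefore at most $d_l^dw^2$, which proves (A.5).

By Markov's inequality, with probability tending to one, (b) holds with constant one for $K_l=I$ and all $K_j,K_k$.

In general, normalize $\|K_j\|_F^2=d_j$, $\|K_k\|_F^2=d_k$ and $\|K_l\|=1$. The required bound is then $C\eta D$. Split $K_j$ and $K_k$ according to whether their eigenvalues exceed $1/\eta$ in absolute value. The term with two small parts contributes at most $C\epsilon D/\eta^2=C\eta D$, by (A.4). A large part of $K_j$ has nuclear norm at most $\eta d_j$. For any term $K'$ containing a large part, $|\operatorname{tr}K'|\le\eta D$ and

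$$
|\langle Z,K'Z\rangle|\le\langle Z,(|K_j'|\otimes|K_k'|\otimes I)Z\rangle\le2\eta D .
$$

This proves (b).

For (c), use the mode-3 slices and define the symmetric bilinear form

$$
\beta(X,X')=\sum_t\operatorname{tr}(X^\top Z_tX'^\top Z_t)-d\langle X,X'\rangle .
$$

It is the centered form of $(Z_{(3)}^\top Z_{(3)})^{\rm pt}$. Since feasible $G$ satisfy $G=G^{\rm pt}$, we have $N(Z)^2\le d+\sup_{\|X\|_F=1}|\beta(X,X)|$.

Fix an integer $b$. Let $X$ have rank at most $b$ with $\|X\|\le1$, and let $X'$ have rank at most $2b$ with $\|X'\|_F\le1$. As a quadratic form in $Z$, $\beta(X,X')$ has Frobenius norm at most $\sqrt{db}$ and spectral norm at most one. The two classes have $1/8$-nets of size $e^{Cbd_2}$, in their respective norms. Each approximation error is a sum of two members of the class scaled by $1/8$. Hanson–Wright thus gives $|\beta(X,X')|\le Cb\sqrt{dd_2}$ uniformly, except with probability $2e^{-bd_2}$.

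Now split a matrix with $\|X\|_F=1$ into pieces $X_b$, for $b=1,2,4,\dots\le d_1$, using the singular values with indices in $[b,2b)$. Then $\|X_b\|\le b^{-1/2}$, and

$$
|\beta(X,X)|\le\sum_b\big\{|\beta(X_b,X_{\le b})|+|\beta(X_b,X_{<b})|\big\}\le C\sum_b\sqrt{bdd_2}\le C\sqrt D.\qquad\square
$$

Call $Q=Q_1\otimes Q_2\otimes Q_3$ *normalized* if $Q_j\succ0$ and $\operatorname{tr}Q_j=d_j$. Put

$$
\rho(Q,Q')=\max_j\sqrt{n_j}\|Q_j-Q_j'\|_F,\qquad \operatorname{inv}\Psi=d_j\Psi^{-1}/\operatorname{tr}\Psi^{-1}.
$$

In normalized form, a covariance update is $Q_j\leftarrow\operatorname{inv}\Phi_j^W(Q)$. On $\{cI\preceq\Psi\preceq CI\}$, the map $\operatorname{inv}$ is Lipschitz in Frobenius norm, with a constant free of the dimension.

**Lemma 2 (Covariance step).** Let $Z,Z'\in\Omega_0$. Let $\Delta,\Delta'$ have rank at most $m$ and Frobenius norm at most $\kappa D^{1/4}$. Let $Q,Q'$ be normalized, with factors of spectral norm at most $\kappa$. Then

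$$
\sqrt{n_j}\|\Phi_j^{Z+\Delta}(Q)-\Phi_j^{Z'+\Delta'}(Q')\|_F\le C_\kappa\{\eta\rho(Q,Q')+\eta\|\Delta-\Delta'\|_F+\|Z-Z'\|_F\}.
$$

*Proof.* Pair the difference with a symmetric $K_j$ of unit Frobenius norm. We must bound the change in $n_j^{-1/2}\langle W,(K_j\otimes Q_{-j})W\rangle$, where $W=Z+\Delta$. Change one argument at a time.

Since $Q_k-Q_k'$ is traceless, Lemma 1(b) bounds the pure-noise part of a change in $Q_k$ by $C\eta\rho$. By (A.1), the parts involving $\Delta$ or $\Delta'$ are at most $C\sqrt D\rho/n=C\epsilon\rho$.

Changing $\Delta$ costs at most $CD^{1/4}n^{-1/2}\|\Delta-\Delta'\|_F=C\sqrt\epsilon\|\Delta-\Delta'\|_F$, again by (A.1).

Changing $Z$ costs at most $C\|Z-Z'\|_F$, because $\|W_{(j)}\|\le C\sqrt{n_j}$. $\square$

**Lemma 3 (Pure noise).** On an invariant set $\Omega\subset\Omega_0$, with probability tending to one, there is a normalized $Q^0$ with $Q_j^0=\operatorname{inv}\Phi_j^Z(Q^0)$ and $\|Q_j^0-I\|\le C\epsilon$ for all $j$.

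*Proof.* Update all modes simultaneously, clipping the eigenvalues of $\Phi_j^Z(Q)$ to $[1/2,2]$ before applying $\operatorname{inv}$. Clipping is 1-Lipschitz in Frobenius norm. By Lemma 2, this map is a contraction on the normalized $Q$ with $I/4\preceq Q_j\preceq4I$. Its fixed point $Q^0(Z)$ is orthogonally equivariant and satisfies $\rho(Q^0(Z),Q^0(Z'))\le C\|Z-Z'\|_F$.

Hence $\Psi_j(Z)=\Phi_j^Z(Q^0(Z))$ is $C/\sqrt{n_j}$-Lipschitz on $\Omega_0$. For a unit vector $x$, extend $x^\top\Psi_jx$ to all $Z$ by

$$
\phi_x(Z)=\inf_{Z'\in\Omega_0}\{x^\top\Psi_j(Z')x+Cn_j^{-1/2}\|Z-Z'\|_F\}.
$$

By invariance, $\mu_j=\mathbb E\phi_x$ does not depend on $x$. Gaussian concentration and a net of size $9^{d_j}$ give $\|\Psi_j-\mu_jI\|\le C\sqrt{d_j/n_j}\le C\epsilon$, with probability tending to one. Lemma 1(b) gives $\operatorname{tr}\Psi_j/d_j=1+O(\eta)$. The clipping is therefore inactive, and the claim follows. $\square$

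For $Z\in\Omega$, put $P^0=DQ^0/\|Z\|_{Q^0}^2$ and $f_0=f(Z,P^0)$. Then $\|P^0-I\|\le C\epsilon$ and $f_0=D+O(\epsilon D)$. The *balanced* tensor $Z^0=(P^0)^{1/2}Z$ satisfies $\Phi_j^{Z^0}(I)=I$ exactly.

It also satisfies Lemma 1(a) and (b), with new constants. For (b), conjugating $K$ by $(P^0)^{1/2}$ changes its trace by at most $C\epsilon\|K\|_*$, and $\|K\|_*\le\sqrt{n_jn_k}\|K_j\|_F\|K_k\|_F\|K_l\|$.

Write any $P$ as $s\tilde P$, where each $\tilde P_j$ has determinant one. The next lemma is the main step. It shows that a low-rank mean of any size cannot make a badly wrong covariance fit well.

**Lemma 4 (Global localization).** Let $Z\in\Omega$, and let $\Delta,\Delta'$ have rank at most $m$. Then $f(Z+\Delta,P)\ge f_0-Cn$ for all $P$. If $f(Z+\Delta,P)\le f_0+hn$ with $h\ge1$, then:

(a) $\|\log\tilde P_1\|+\|\log\tilde P_2\|\le Ch$.

(b) $\Phi_3^{Z+\Delta'}(\tilde P)\succeq ce^{-C\epsilon h}I$. If $s\in[1/2,2]$, the same bound holds in modes 1 and 2.

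*Proof.* Change coordinates by $(P^0)^{1/2}$, which affects only constants. We may thus assume that $Z$ is balanced and $f_0=D$. Scale the factors so that $\det P_1=\det P_2=1$.

*Removing the mean.* Let $U\in\mathbb R^{d\times m}$ have orthonormal columns whose span contains that of $\Delta_{(3)}$. Put $M=U^\top P_3U$ and $\bar P_3=(U_\perp^\top P_3^{-1}U_\perp)^{-1}$. The Schur complement identities are

$$
P_3=U_\perp\bar P_3U_\perp^\top+P_3UM^{-1}U^\top P_3,\qquad\det P_3=\det\bar P_3\det M .
$$

With $\bar Z_{(3)}=U_\perp^\top Z_{(3)}$, they give

$$
f(Z+\Delta,P)=f(\bar Z,P_1\otimes P_2\otimes\bar P_3)+n\big\{\operatorname{tr}\big(M^{-1}U^\top P_3\Phi_3^{Z+\Delta}(P)P_3U\big)-\log\det M\big\}. \tag{A.6}
$$

*The first term.* Let $K_1,K_2,K_3$ be the logarithms of $P_1,P_2,\bar P_3$. The first two are traceless. Define $\theta\ge0$ by $n\theta^2=\sum_jn_j\|K_j\|_F^2$. If $\theta>0$, let $K$ be their Kronecker sum divided by $\theta$, so that $\|K\|\le\sqrt3$.

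The first term of (A.6) is $\varphi(\theta)$, where

$$
\varphi(u)=\langle\bar Z,e^{uK}\bar Z\rangle-u\operatorname{tr}K
$$

is convex and $\varphi(0)=D-mn$. By balance, mode 3 contributes nothing to $\varphi'(0)$. Mode 1 contributes $-\theta^{-1}\langle Z,(K_1\otimes I\otimes UU^\top)Z\rangle$, and mode 2 is similar. Lemma 1(b) gives $|\varphi'(0)|\le C\eta n$.

Next expand $\varphi''(0)=\|K\bar Z\|_F^2$. The three square terms sum to at least $n/2$, because $\bar Z_{(j)}\bar Z_{(j)}^\top\succeq(n_j-Cd)I$. Each cross term contains a traceless factor, so it is $O(\eta n)$ by Lemma 1(b). Thus $\varphi''(u)\ge e^{-\sqrt3}n/3$ on $[0,1]$, and $\varphi'(1)\ge cn$. Convexity yields

$$
\varphi(\theta)\ge D+cn\theta-Cn. \tag{A.7}
$$

This also holds when $\theta=0$.

*The second term.* Let $b=\lfloor c/\epsilon^2\rfloor$, with $c$ small. All but $b$ eigenvalues of each $K_k$ are at least $-\theta/\sqrt b\ge-C\epsilon\theta$. Also $P_3\succeq U_\perp\bar P_3U_\perp^\top$. Hence $P_k\succeq e^{-C\epsilon\theta}\Pi_k$ for a projection $\Pi_k$ of corank at most $b+2m$ that annihilates $\Delta'$ in mode $k$.

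Contract $Z$ in mode $j$ with a unit vector, and call the resulting matrix $Z_x$. It has $\|Z_x\|_F^2=n_j$ and $\|Z_x\|^2\le Cd$. Therefore

$$
\|\Pi_kZ_x\Pi_l\|_F^2\ge n_j-2(b+2m)Cd\ge n_j/2 .
$$

It follows that, in every mode,

$$
\Phi_j^{Z+\Delta'}(P)\succeq\mu I,\qquad\mu=\tfrac12e^{-C\epsilon\theta}. \tag{A.8}
$$

Take $\Delta'=\Delta$ and use $U^\top P_3^2U\succeq M^2$. The braces in (A.6) are at least $\mu\operatorname{tr}M-\log\det M\ge m(1+\log\mu)$. With (A.7), this gives

$$
f(Z+\Delta,P)\ge D+(c-C\epsilon)n\theta-Cn .
$$

The lower bound follows, and the hypothesis on $f$ forces $\theta\le Ch$. This proves (a), and (A.8) proves (b). $\square$

We record two consequences. After a covariance update, $f=D-D\log s$. If also $f\le f_0+hn$, then

$$
|\log s|\le C(\epsilon+h/d). \tag{A.9}
$$

Next, $\operatorname{tr}(\tilde P_j\Phi_j^\Delta(\tilde P))=\|\Delta\|_{\tilde P}^2/n_j$. If all $\|\tilde P_k\|\le C$, it follows that

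$$
\Phi_j^{Z+\Delta}(\tilde P)\preceq CI+2n_j^{-1}\|\Delta\|_{\tilde P}^2\tilde P_j^{-1}. \tag{A.10}
$$

**Lemma 5 (Mean step).** Let $\sqrt d\le\tau\le D^{1/4}$ and $\tau=o(\lambda)$. Let $L,L'$ have the ranks of $S$ and lie within Frobenius distance $\kappa\tau$ of $S$. Then

$$
\|\mathcal P_L-\mathcal P_{L'}\|\le C\|L-L'\|_F/\lambda,\qquad\|(I-\mathcal P_L)L'\|_F\le C\|L-L'\|_F^2/\lambda. \tag{A.11}
$$

Suppose further that $Z,Z'\in\Omega_0$ and that $Q,Q'$ are normalized, with factor spectra in $[1/\kappa,\kappa]$. If $Q'(S+Z'-L')\perp\mathcal T_{L'}$, then the step computed from $Y=S+Z$ satisfies

$$
\|\mathcal G(L,Q)-L'\|_F\le C_\kappa\big\{(\sqrt\epsilon+\tau/\lambda)(\|L-L'\|_F+\rho(Q,Q'))+\|Z-Z'\|_F\big\}.
$$

*Proof.* Let $\Pi_j$ and $\Gamma_j$ project onto the column and row spaces of $L_{(j)}$. The tangent projection is (Koch and Lubich, 2010)

$$
\mathcal P_LX=\Pi_1\Pi_2\Pi_3X+\sum_j\mathrm{fold}_j(\Pi_j^\perp X_{(j)}\Gamma_j),
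$$

where $\Pi_j$ acts on mode $j$. Wedin's theorem gives the first bound in (A.11). For the second, use

$$
(I-\mathcal P_L)L'=\sum_j\Pi_1\cdots\Pi_{j-1}\mathrm{fold}_j(\Pi_j^\perp L'_{(j)}\Gamma_j^\perp)
$$

and

$$
\Pi_j^\perp L'_{(j)}\Gamma_j^\perp=\Pi_j^\perp(L'-L)_{(j)}(L'_{(j)})^+(L'-L)_{(j)}\Gamma_j^\perp .
$$

Let $A=Q^{1/2}$, and note that $A\mathcal T_L=\mathcal T_{AL}$. By (A.2),

$$
\|\mathcal G(L,Q)-L'\|_F\le C\|(I-\mathcal P_{AL})AL'\|_F+C\sup_{X\in\mathcal T_L,\ \|X\|_F\le1}\langle X,Q(Y-L')\rangle .
$$

Apply (A.11) to the first term. By the orthogonality hypothesis, the inner product equals

$$
\langle X,Q(Z-Z')\rangle+\langle QX-Q'\mathcal P_{L'}X,\ S+Z'-L'\rangle .
$$

In the last term, the left tensor has rank at most $2m$ and Frobenius norm at most $C(\rho/\sqrt n+\|L-L'\|_F/\lambda)$. The right tensor has spectral norm at most $C\tau$. Apply (A.1) and $\tau/\sqrt n\le\sqrt\epsilon$. $\square$

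## Appendix B. Proofs of the Theorems

### B.1 Proof of Theorem 1

Fix $Z\in\Omega$. Since $(S,P^0)$ is feasible, it suffices to consider pairs with $f\le f_0$. For these, Lemma 4 bounds $\tilde P_1$, $\tilde P_2$ and their inverses.

Minimize over the third factor. Lemma 4(b) and (A.9) then give $s=1+O(\epsilon)$ and $\|\tilde P_3\|\le C$. As $\det\tilde P_3=1$ and $\|Y-L\|_P^2=D$, the minimization is reduced to a compact set. A minimizer therefore exists, and every minimizer obeys these bounds.

At a minimizer, put $\Delta=S-\hat S$. Comparison with $L=S$ gives $\|Z+\Delta\|_P^2\le\|Z\|_P^2$. By (A.1), $\|\Delta\|_P\le C\sqrt d$. Stationarity in mode 3 and (A.10) give

$$
\|\tilde P_3^{-1}\|\le C+C\epsilon^2\|\tilde P_3^{-1}\| .
$$

So all factors and their inverses are bounded, and $\|\Delta\|_F\le C\sqrt d$.

Let $\hat Q$ be the normalized version of $P$. Both $\hat Q$ and $Q^0$ are fixed points of their covariance updates. Lemma 2 gives $\rho(\hat Q,Q^0)\le C\eta\{\rho(\hat Q,Q^0)+\sqrt d\}$. Hence $\rho(\hat Q,Q^0)\le\sqrt d$, and $\|\hat Q_j-I\|\le C\epsilon$. Since $s=1+O(\epsilon)$, also $\|P-I\|\le C\epsilon$. $\square$

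### B.2 Proof of Theorem 2

*Stability.* By Theorem 1 and Assumption 3, $\hat S$ has exactly the ranks of $S$. It therefore satisfies

$$
\hat Q(Y-\hat S)\perp\mathcal T_{\hat S}, \tag{B.1}
$$

and is a fixed point of the Gauss–Newton step. Apply Lemma 2, and Lemma 5 with $\tau=\sqrt d$, to minimizers for $Z,Z'\in\Omega$. Absorbing the terms with coefficient $o(1)$ gives

$$
\|\hat S-\hat S'\|_F+\rho(\hat Q,\hat Q')\le C\|Z-Z'\|_F. \tag{B.2}
$$

Taking $Z=Z'$ proves uniqueness, because the scale is determined by $\|Y-\hat S\|_P^2=D$.

*An exact representation.* Changing the basis of $\Lambda_j$ multiplies $\Theta_jJ_j^{1/2}$ by a deterministic orthogonal matrix. We may thus take $\Lambda_j=U_j$ with orthonormal columns, so that $J_j\succeq\lambda^2I$. Put

$$
V_j=S_{(j)}^\top U_jJ_j^{-1/2},\qquad\tilde V_j=\hat S_{(j)}^\top U_jJ_j^{-1/2}.
$$

Then $V_j$ has orthonormal columns, and $\|\tilde V_j-V_j\|_F\le C\sqrt d/\lambda$. Hence $H_j$ is invertible, and

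$$
\hat S_{(j)}=(U_j+\Theta_j)J_j^{1/2}\tilde V_j^\top,\qquad U_j^\top\Theta_j=0,\qquad\|\Theta_j\|\le C\sqrt d/\lambda. \tag{B.3}
$$

Condition (B.1) implies $(Y-\hat S)_{(j)}\hat Q_{-j}\tilde V_j=0$. For a unit vector $y$ orthogonal to $U_j$, this becomes

$$
y^\top\Theta_jJ_j^{1/2}=y^\top Z_{(j)}\Xi,\qquad\Xi=\hat Q_{-j}\tilde V_j(\tilde V_j^\top\hat Q_{-j}\tilde V_j)^{-1}.
$$

*The remainder.* Let $\psi(Z)$ be any coordinate of $y^\top Z_{(j)}(\Xi-V_j)$. Each column of $\Xi$, viewed as a $d_k\times d_l$ matrix, has rank at most $\bar r$. By Theorem 1 and (B.2),

$$
\|\Xi-V_j\|_F\le C\delta,\qquad\|\Xi(Z)-\Xi(Z')\|_F\le C(\lambda^{-1}+n^{-1/2})\|Z-Z'\|_F .
$$

Together with (A.1) and $\|Z\|\le C\sqrt d$, these bounds show that $\psi$ is $C\delta$-Lipschitz on $\Omega$.

Let $\mathcal R$ be the reflection $I-2yy^\top$ in mode $j$. It preserves $S$, $\Omega$ and the law of $Z$. By uniqueness and equivariance, it leaves $\tilde V_j$ and $\hat Q_{-j}$ unchanged. Hence $\psi(\mathcal RZ)=-\psi(Z)$.

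Extend $\psi$ to a $C\delta$-Lipschitz function $\bar\psi$ on the whole space. The function $\{\bar\psi(Z)-\bar\psi(\mathcal RZ)\}/2$ agrees with $\psi$ on $\Omega$ and has mean zero. The Gaussian Poincaré inequality gives

$$
\mathbb E\,1_\Omega\|y^\top\Theta_jJ_j^{1/2}-y^\top Z_{(j)}V_j\|^2\le C\delta^2. \tag{B.4}
$$

Take $y$ proportional to the component of $a_j$ orthogonal to $U_j$. This proves (i).

Summing (B.4) over an orthonormal basis of that orthogonal complement proves the first limit in (ii). Indeed, the leading term has a $\chi^2$ law with $r_j(d_j-r_j)$ degrees of freedom.

For a unit tensor $X\in\mathcal T_S$, (B.1), (A.1) and (A.11) give

$$
|\langle X,Y-\hat S\rangle|=|\langle X-\hat Q\mathcal P_{\hat S}X,Y-\hat S\rangle|\le C\delta\sqrt d .
$$

Also $\|(I-\mathcal P_S)\hat S\|_F\le Cd/\lambda$ by (A.11). Thus

$$
\|\hat S-S-\mathcal P_SZ\|_F\le C\delta\sqrt d. \tag{B.5}
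$$

Since $\dim\mathcal T_S=\sum_jr_jd_j+O(1)$, the second limit follows. $\square$

### B.3 Proofs of Theorems 3 and 6

Normalize $\|a_j\|=1$. Write $a_j=x_j+y_j$, with $x_j$ in the span of $U_j$ and $y_j$ orthogonal to it. Then $\|x_j\|=\ell_j$, $g_j=\|V_j^\top x_{-j}\|^2$ and $\omega=\|\mathcal P_Sa\|_F$.

By (B.3) and (B.4), for deterministic $b$,

$$
\langle\hat S,y_j\otimes b\rangle=\{y_j^\top Z_{(j)}V_j+O_p(\delta)\}\tilde V_j^\top b=O_p(\|\tilde V_j^\top b\|). \tag{B.6}
$$

By definition, $\|\tilde V_j^\top b\|\le C\lambda^{-1}\max_u|\langle\hat S,u\otimes b\rangle|$, where $u$ ranges over the columns of $U_j$. Alternating these two bounds across the modes gives

$$
\tilde V_j^\top(y_k\otimes x_l)=O_p(\ell_l/\lambda),\qquad\tilde V_j^\top(y_k\otimes y_l)=O_p(\lambda^{-2}). \tag{B.7}
$$

Also $\tilde V_j^\top x_{-j}=V_j^\top x_{-j}+O_p(\delta\ell_k\ell_l)$.

Expand $a$ into its eight terms. Use (B.5) for $x_1\otimes x_2\otimes x_3$, and (B.6)–(B.7) for the other seven. The result is

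$$
\langle\hat S-S,a\rangle=\langle Z,\mathcal P_Sa\rangle+O_p(\varrho),
$$

which proves the limit in Theorem 3. The sufficient condition for (3.1) follows by substitution, using $\lambda^2\gg d$ and $d_jd\ge D/d$.

For Theorem 6, scale the factors so that $\|\hat\Sigma_j-I\|=O(\epsilon)$. Then $\hat v_j=1+O(\epsilon)$. By (B.3), (B.4) and (B.7),

$$
\hat\ell_j=(1+o_p(1))\ell_j+O_p(\lambda^{-1}),\qquad\hat g_j^{1/2}=(1+o_p(1))g_j^{1/2}+O_p(\varrho).
$$

Hence $\hat\omega/\omega\to1$ in probability under (3.1). Finally,

$$
w\hat J_jw^\top=a_j^\top\Theta_jJ_j^{1/2}(\tilde V_j^\top\hat\Sigma_{-j}^{-1}\tilde V_j)J_j^{1/2}\Theta_j^\top a_j,
$$

and the middle matrix tends to $I$. Theorems 2 and 3 give the two claims. $\square$

### B.4 Proof of Theorem 4

We construct a prior. Let $b\sim\mathcal N(0,2\lambda_0^2I/d_j)$, so that $\|b\|\in[\lambda_0,2\lambda_0]$ with probability tending to one. Let $e$ be the last coordinate vector in mode $l$, and let $v$ be a fixed unit vector in the remaining mode. Take the signal to be $b\otimes v\otimes e$.

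Put $\Sigma_l=AA^\top$, where $A=I+e\beta^\top$. The last coordinate of $\beta$ is zero, and the others are independent $\mathcal N(0,\zeta^2)$. Since $Ae=e$, we have $\lambda=\|b\|$.

The observed mode-$l$ slices are standard Gaussian vectors $z_1,\dots,z_{d_l-1}\in\mathbb R^{n_l}$, followed by

$$
b\otimes v+z_{d_l}+\sum_{i<d_l}\beta_iz_i .
$$

Let $\Pi$ project onto the orthogonal complement of the first $d_l-1$ slices. Given those slices, the last sum is a nondegenerate Gaussian vector on their span, with scale $\zeta$. With the dimensions fixed, let $\zeta\to\infty$. The shift by $b\otimes v+z_{d_l}$ within this span then has vanishing effect in total variation.

Up to arbitrarily small error, the data on $b$ thus consist of $\Pi$ and $\Pi(b\otimes v+z_{d_l})$. If $d_l>n_l$, then $\Pi=0$, which proves the testing claim.

In this reduced experiment, the posterior of $b$ is Gaussian with precision

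$$
\Upsilon=(I\otimes v)^\top\Pi(I\otimes v)+\frac{d_j}{2\lambda_0^2}I\preceq2I .
$$

The projection $\Pi$ is uniformly distributed with rank $(n_l-d_l+1)_+$. Its diagonal entries have variance $O(1/n_l)$. Hence $\operatorname{tr}\Upsilon/d_j\to(1-\gamma)_+$ in probability.

The loss is the squared norm of the component of $b$ orthogonal to $\hat u$. By Anderson's inequality, its posterior law stochastically dominates $\sum_{i<d_j}\kappa_i\xi_i^2$. Here the $\xi_i$ are independent standard normals, and the $\kappa_i$ are the eigenvalues of $\Upsilon^{-1}$ compressed to $\hat u^\perp$. Interlacing gives $\kappa_i^{-1}\le2$ and $\sum_i\kappa_i^{-1}\le\operatorname{tr}\Upsilon$. By Cauchy–Schwarz,

$$
\sum_i\kappa_i\xi_i^2\ge\frac{(\sum_i\xi_i^2)^2}{\sum_i\kappa_i^{-1}\xi_i^2}\ge\frac{d_j(1+o_p(1))}{(1-\gamma)_++o_p(1)} .
$$

The prior probability that the loss is at most $td_j$ therefore tends to zero. $\square$

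### B.5 Proof of Theorem 5

Fix $Z\in\Omega$, and put $h_S=1+\log(1+\|S\|_F^2)\le C/\epsilon$. In whitened coordinates, the starting value of $P$ is the original covariance matrix. Let $\kappa_\Sigma$ be its condition number.

*Step 1.* The first update gives $f\le D+D\log(\kappa_\Sigma\|Y\|_F^2/D)$. Put $G_j=P_j^{1/2}\Phi_j^Y(P)P_j^{1/2}$. Each later update lowers $f$ by

$$
n_j\operatorname{tr}(G_j-I-\log G_j)\ge cn/D^2 .
$$

Lemma 4 bounds $f$ below. So Step 1 stops after $O(D^3(h_S+\log\kappa_\Sigma))$ updates, which proves (i).

At termination, let $h\ge1$ be the least number with $f(Y,P)\le f_0+hn$. We show that $h\le Ch_S$. Scale the factors so that $\det P_1=\det P_2=1$. Lemma 4 and the stopping rule in mode 3 give $\|\log P_j\|\le C(h+h_S)$ for all $j$.

In balanced coordinates, take $P^\circ$ to be the identity, except that it equals $(1+\|S\|_F^2)^{-1}$ on the mode-3 signal space. Direct substitution gives $f(Y,P^\circ)\le f_0+Cnh_S$.

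Join $P$ to $P^\circ$ by the paths $P_j^{1/2}e^{uK_j}P_j^{1/2}$, $0\le u\le1$, where $\|K_j\|\le C(h+h_S)$. Along this path $f$ is convex. Its derivative at zero is $\sum_jn_j\operatorname{tr}K_j(G_j-I)$. By the stopping rule, this is at most $\sum_j\|K_j\|$ in absolute value. Thus $f(Y,P)\le f_0+Cnh_S+C(h+h_S)$, and $h\le Ch_S$.

Now (A.9), Lemma 4(b) and the stopping rule give

$$
s\in[1/2,2],\qquad\|\tilde P_j\|\le C,\qquad\|\tilde P_j^{-1}\|\le e^{C/\epsilon}. \tag{B.8}
$$

Step 2 never increases $f$. By (A.9) and Lemma 4(b), the first two bounds in (B.8) persist throughout it, with fixed constants.

*Denoising.* Put $E'=P^{1/2}Z$. By (A.3) and Lemma 1(c), $N(E')\le\tau_0:=CD^{1/4}$. This bound holds even though $P$ depends on $Z$.

Let $\Delta=P^{1/2}S-M$, $e=\|\Delta\|_F$ and $\nu=1/(400m)$. By (A.1) and (A.3), $N^*(\Delta)\le me$ and $e/m\le N(\Delta)\le e$. If $e\ge C_1\tau_0$ with $C_1$ large, then $\tau_0/\nu\le N(X-M)\le2e$. So $\Delta$ is feasible in (2.1). Allowing for the 10% error,

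$$
\|\hat\Delta-\Delta\|_F^2\le N^*(\hat\Delta-\Delta)N(\hat\Delta-\Delta)\le(2.1me)(4.2\nu e)\le e^2/36 .
$$

By (A.2), the proposed fit has error at most $e/2$.

For every fit, $\|X-M\|_F^2-\|E'\|_F^2$ differs from $e^2$ by at most $2m\tau_0e$. So the proposal is accepted when $e\ge C_1\tau_0$. When $e<C_1\tau_0$, any accepted proposal has error at most $C_2\tau_0$. Initially $e\le C\sqrt D$. Each denoising operation therefore ends with $\|S-L\|_P\le CD^{1/4}$.

*Step 2.* By (A.10), the next covariance update replaces $\|\tilde P_j^{-1}\|$ by at most $C+C\epsilon\|\tilde P_j^{-1}\|$. In view of (B.8), all inverses are bounded after $\lceil1/\epsilon\rceil\le\lceil\sqrt d\rceil$ rounds.

From then on, $\|S-L\|_F\le CD^{1/4}$. Let $Q$ be the normalized version of $P$. By Lemma 2, each update gives

$$
\sqrt{n_j}\|Q_j-Q_j^0\|_F\le C\eta\{\rho(Q,Q^0)+D^{1/4}\}.
$$

Since $\rho(Q,Q^0)\le C\sqrt D$, the remaining rounds reduce it to at most $D^{1/4}$.

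Let $\Gamma_j$ project onto the row space of $M_{(j)}$. By (A.1), $\|E'_{(j)}\Gamma_j\|\le C\sqrt d=o(D^{1/4})$. The matrix $(P^{1/2}S)_{(j)}\Gamma_j$ has rank at most $r_j$, and its $r_j$th singular value is at least $c\lambda-CD^{1/4}$. This proves (ii). By (A.2), truncation preserves $\|L-S\|_F\le CD^{1/4}$.

*Step 3.* We now have

$$
\max\{\|L-\hat S\|_F,\ \rho(Q,\hat Q)\}\le CD^{1/4}.
$$

Within this ball, $Q_j$ and $\Phi_j^{Y-L}(Q)$ are $I+o(1)$ in spectral norm, by Theorem 1 and Lemma 2. Apply Lemma 2, and Lemma 5 with $\tau=D^{1/4}$. Each update makes the distance of its own block at most $o(1)$ times the current maximum distance.

The iterates therefore stay in the ball, and each cycle multiplies the maximum distance by $o(1)$. At the end of a cycle, $P=DQ/\|Y-L\|_Q^2$. The same identity holds at the estimator. This gives both bounds in (iii). $\square$
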